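\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\title{\bf Brownian scaling in a quenched charged-polymer model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\def\r{{\mathbf R}}
\def\z{{\mathbf Z}}
\def\e{{\mathrm E}}
\def\p{{\mathrm P}}
\def\EE{{\mathbb E}}
\def\PP{{\mathbb P}}
\def\1{\mathbf{1}}
\def\cC{{\mathcal C}}
\def\cN{{\mathcal N}}
\def\cW{{\mathcal W}}

\begin{document}
\maketitle

\begin{abstract}
We consider the Gibbs measure of the Kantor--Kardar charged polymer on $\z^d$,
$d\ge5$. The charges are frozen, i.i.d.\ and bounded. They may take both signs,
and their mean is nonzero. Suppose that a site can hold at most $M$ monomers, where
$M$ is any sufficiently large integer. We prove that at high temperature, for almost
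every sequence of charges, the diffusively rescaled polymer converges to a Brownian
motion with nonrandom variance. The result extends to every bounded on-site pair
interaction that is repulsive on average. With no bound on the occupancy, we obtain
Brownian scaling for the charged polymer of length $n$ at inverse temperatures up to
$c/\log n$. The proofs do not use the lace expansion.
\end{abstract}

\section{Introduction}

Let $q:=\{q_i\}_{i\ge1}$ be i.i.d.\ random variables with values in a measurable space,
and let $S$ be an independent simple random walk on $\z^d$ with $S_0=0$. We write
$\PP,\EE$ for the law of $q$ and $\p,\e$ for that of $S$. Given a symmetric measurable
function $v$ with $|v|\le1$, put
\begin{equation}\label{H}
  H_n:=\sum_{1\le i<j\le n}v(q_i,q_j)\,\1_{\{S_i=S_j\}}.
\end{equation}
When $q_i\in[-1,1]$ and $v(a,b)=ab$, this is the energy of the charged polymer of
Kantor and Kardar \cite{KK}; see also \cite{DGH}. For $\beta\ge0$ and
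$M\in\{1,2,\dots,\infty\}$, the \emph{quenched polymer measure} is
\begin{equation}\label{mu}
  \frac{{\rm d}\mu_n}{{\rm d}\p}:=\frac{{\rm e}^{-\beta H_n}}{Z_n}\,
  \1\{\text{no site occurs more than $M$ times among }S_1,\dots,S_n\},
\end{equation}
where $Z_n$ is the normalizing constant. The cap $M$ gives the monomers a positive
volume, which is small when $M$ is large. The original model has $M=\infty$.

The behavior of $H_n$ under the free law of the walk is well understood
\cite{Chen,GS}; in particular, Hu and Khoshnevisan \cite{HK} approximate it strongly
by a time-changed Brownian motion. The question behind that work is the shape of the
polymer under $\mu_n$. Hu, Khoshnevisan and Wouts \cite{HKW} studied the model in which
like charges attract, with a coupling of order $1/n$. The annealed model is treated in
\cite{CHPP,BHP}, and a directed quenched model in \cite{Poisat}. For the measure
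\eqref{mu} with $M=\infty$, Caravenna, den Hollander, P\'etr\'elis and Poisat
\cite[Section 1.1]{CHPP} expect subdiffusivity when the mean charge is zero. When it is
nonzero they prove that the range is of order $n$, and they conjecture that the polymer
scales like the self-avoiding walk. For $d\ge5$ this means convergence to Brownian
motion \cite{BS,HS}.

The difficulty is that opposite charges attract. The weights are not submultiplicative:
letting two chains interact can raise their weight by a factor exponential in their
length. A typical sequence of charges also contains arbitrarily long stretches of either
sign. Self-attraction has been overcome for \emph{homogeneous, strictly} self-avoiding
walks, by Ueltschi \cite{U} and by Hammond and Helmuth \cite{HH}, who dominate it by
the self-avoidance. Here the attraction has to be compensated by contacts between other
monomers, and only on average.

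Our standing assumption is
\begin{equation}\label{ass}
  d\ge5\qquad\text{and}\qquad \bar v:=\EE\,v(q_1,q_2)>0.
\end{equation}
For the charged polymer, $\bar v=(\EE q_1)^2$. The assumption also allows the mean-zero
charges of \cite{HK}, if they are bounded and an arbitrarily weak excluded-volume term
is added: take $v(a,b)=(\lambda+ab)/(1+\lambda)$ with $\lambda>0$. Let $B$ denote a
standard Brownian motion in $\r^d$.

\begin{theorem}\label{T1}
There are constants $M_0$ and $c_0>0$, depending only on $d$, with the following
property. If $M_0\le M<\infty$ and $0\le\beta\le c_0\bar v/M$, then there is a nonrandom
$\sigma>0$ such that, for $\PP$-almost every $q$,
\begin{equation}\label{fclt}
  \left\{\frac{S_{[nt]}}{\sqrt n}\right\}_{0\le t\le1}\ \text{under $\mu_n$ converges
  weakly in $D([0,1])$ to}\ \{\sigma B_t\}_{0\le t\le1},
\end{equation}
and $\mu_n(|S_n|^2)=d\sigma^2n+O(n^{0.99})$.
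\end{theorem}

To our knowledge, this is the first scaling limit at a fixed temperature for a quenched
polymer of the type \eqref{H} with interactions of both signs in dimension $d\ge2$.
The theorem is not a perturbation of the constraint. When $\beta$ is of order $1/M$,
the constraint affects only an exponentially small fraction of the monomers (see
\eqref{tail} below), and it is far weaker than the attraction. In fact it can be
dropped for chains of length up to ${\rm e}^{c/\beta}$.

\begin{theorem}\label{T2}
Let $d\ge5$, $q_i\in[-1,1]$, $\EE q_1\ne0$, $v(a,b)=ab$ and $M=\infty$. There is $c_1>0$,
depending only on $d$ and $\EE q_1$, such that if $\beta=\beta_n\in[0,c_1/\log n]$, then
\eqref{fclt} holds with $\sigma^2=1/d$ for $\PP$-almost every $q$.
\end{theorem}

These results fall short of the conjecture of \cite{CHPP} for $d\ge5$ in two respects.
The temperature is high, and the case of $M=\infty$ with a fixed $\beta$ is not covered.
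We need the cap to ensure that, for \emph{every} sequence of charges, changing one charge
has a small effect on $\log Z_n$.

That property is the starting point of the proof. It implies that the charges are still
nearly independent when we condition on the whole path, so that every contact is
repulsive on average. This gives an inequality in $L^p(\PP)$ which replaces
submultiplicativity. Hammond and Helmuth \cite{HH} use a different averaged
submultiplicativity, obtained by modifying the path. We combine our inequality with a
first-order lower bound in the spirit of Bovier, Felder and Fr\"ohlich \cite{BFF}, and
with the R\'enyi entropy power inequality of Bobkov and Chistyakov \cite{BC}. The result
is a linear system of inequalities, which closes as the Kirkwood--Salsburg equations do.
Decay of correlations then follows from the classical device of exchanging parts of two
replicas. For another approach to high-dimensional homogeneous models that avoids the
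lace expansion, see \cite{DMPS}.

Section 2 contains the proof of Theorem \ref{T1}, and Section 3 that of Theorem \ref{T2}.

\section{Proof of Theorem \ref{T1}}

Let $X_i:=S_i-S_{i-1}$. Intervals are intervals of positive integers. For $I=(a,b]$ put
\[
  X_I:=(X_i)_{i\in I},\qquad \Delta_I:=S_b-S_a,\qquad
  \Delta^*_I:=\max_{i\in I}|S_i-S_a|.
\]
A \emph{contact} is a pair $i<j$ with $S_i=S_j$. We say that \emph{the cap holds on $I$}
if no site is visited more than $M$ times during $I$. Define
\[
  W_I:=\exp\Big(-\beta\sum_{i<j\text{ in }I}v(q_i,q_j)\1_{\{S_i=S_j\}}\Big)
  \1\{\text{the cap holds on }I\},\qquad Z_I:=\e W_I .
\]
The weight $W_I$ depends only on the steps and charges indexed by $I$. Let $\mu_I$ be the
law of $X_I$ with density $W_I/Z_I$, so that $\mu_n=\mu_{(0,n]}$. It is invariant under
the symmetries of $\z^d$. We fix
\[
  \delta:=\tfrac1{100},\qquad p:=200d,\qquad \alpha:=\tfrac d2-\delta ,
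\]
and write $\|\cdot\|_r$ for the norm of $L^r(\PP)$. The \emph{distance} between two
probability measures is $\sup_{|\Phi|\le1}|\mu(\Phi)-\nu(\Phi)|$. Throughout this section,
$C$ and $c$ denote positive constants that depend only on $d$. In particular, all
estimates are uniform in $M$ and $\beta$.

\begin{proposition}\label{pr:main}
There exist $M_0$ and $c_0>0$ such that the following hold whenever $M\ge M_0$ and
$\beta M\le c_0\bar v$.
\begin{enumerate}
\item[{\rm(i)}] For all intervals $J\subset I$ and all $x\in\z^d$,
$\|\mu_I\{\Delta_J=x\}\|_p\le C|J|^{-\alpha}$.
\item[{\rm(ii)}] For all intervals $J\subset I$,
$\|\mu_I((\Delta^*_J)^4)\|_p\le C|J|^{2+\delta}$.
\item[{\rm(iii)}] Let $I$ be the union of three consecutive intervals $A,O,A'$, with
$|O|=w\ge1$. Consider the law of $(X_A,X_{A'})$ under $\mu_I$, and the product of the law
of $X_A$ under $\mu_{A\cup O}$ with the law of $X_{A'}$ under $\mu_{O\cup A'}$. The
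distance between them has $L^{p/2}(\PP)$-norm at most $Cw^{-2/5}$.
\end{enumerate}
\end{proposition}

We postpone the proof of the proposition and first deduce Theorem \ref{T1} from it. Put
$V_I:=\mu_I(|\Delta_I|^2)$ and $u_n:=\EE V_{(0,n]}$.

Given $n$, let $w:=[n^{2/5}]$ and $1\le N\le2n^{1/20}$. Suppose that an interval $I$ with
$|I|\le n$ is the union of consecutive intervals
\[
  A_1,\ O_1,\ A_2,\ \dots,\ O_{N-1},\ A_N,\qquad |O_a|=w,
\]
where the $A_a$ may be empty. Let $\bar A_a:=O_{a-1}\cup A_a\cup O_a$, with
$O_0=O_N=\emptyset$. Let $\nu$ be the product over $a$ of the laws of $X_{A_a}$ under
$\mu_{\bar A_a}$. Write $\mathcal D$ for the distance between $\nu$ and the law of
$(X_{A_1},\dots,X_{A_N})$ under $\mu_I$, and put $Y_a:=\nu(|\Delta_{A_a}|^2)$.

\begin{lemma}\label{lem:blocks}
We have $\|\mathcal D\|_{p/2}\le Cn^{-0.11}$, and
\[
  \Big\|V_I-\sum_aY_a\Big\|_{p/2}+\sum_a\|Y_a-V_{\bar A_a}\|_{p/2}\le Cn^{0.96}.
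\]
\end{lemma}

\begin{proof}
Apply part (iii) of Proposition \ref{pr:main} successively at $O_1,O_2,\dots$. This gives
$\|\mathcal D\|_{p/2}\le CNw^{-2/5}\le Cn^{-0.11}$.

Let $\Sigma:=\sum_a\Delta_{A_a}$. Then $|\Delta_I-\Sigma|\le Nw$ and
$|\Delta_{\bar A_a}-\Delta_{A_a}|\le2w$. By part (ii),
\[
  \|V_I-\mu_I(|\Sigma|^2)\|_p+\sum_a\|Y_a-V_{\bar A_a}\|_p
  \le C\big(Nw\,n^{1/2+\delta/4}+N^2w^2\big)\le Cn^{0.96}.
\]
Under $\nu$ the summands of $\Sigma$ are independent and centered. Therefore
$\nu(|\Sigma|^2)=\sum_aY_a$ and
$\nu(|\Sigma|^4)\le C\big(\sum_a\nu(|\Delta_{A_a}|^4)^{1/2}\big)^2$. It follows from (ii)
that $\mu_I(|\Sigma|^4)$ and $\nu(|\Sigma|^4)$ both have $L^p$-norm at most
$Cn^{2+\delta}$. By the Cauchy--Schwarz inequality,
\[
  \big|\mu_I(|\Sigma|^2)-\nu(|\Sigma|^2)\big|\le
  \mathcal D^{1/2}\big(\mu_I(|\Sigma|^4)+\nu(|\Sigma|^4)\big)^{1/2}.
\]
The right side has $L^{p/2}$-norm at most $Cn^{0.95}$.
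\end{proof}

\begin{lemma}\label{lem:sigma}
There is $\sigma\in(0,C]$ such that $|u_n-d\sigma^2n|\le Cn^{0.96}$ for all $n\ge1$.
\end{lemma}

\begin{proof}
Let $a\ge b\ge1$, and let $n:=a+b$ be large. Lemma \ref{lem:blocks} with $N=2$,
$I=(0,n]$ and $O_1=(a-w,a]$ gives $u_n=u_a+u_{b+w}+O(n^{0.96})$. If $b\ge w$, the same
lemma with $I=(0,b+w]$ and $O_1=(b-w,b]$ gives $u_{b+w}=u_b+u_{2w}+O(n^{0.96})$. Also
$u_j\le j^2\le4n^{0.8}$ for $j\le2w$. Hence, whether or not $b\ge w$,
\[
  |u_{a+b}-u_a-u_b|\le C(a+b)^{0.96}.
\]
It follows that $\lim_k2^{-k}u_{2^kn}$ exists, is within $Cn^{0.96}$ of $u_n$, and is
additive in $n$. We write it as $d\sigma^2n$. Taking $n=1$ shows that $\sigma\le C$.

By part (i) of Proposition \ref{pr:main}, $\EE\mu_n\{|S_n|\le r\}\le Cr^dn^{-\alpha}$ for
$r\ge1$. The choice $r=cn^{\alpha/d}$ yields $u_n\ge cn^{2\alpha/d}\ge cn^{0.996}$ for
large $n$. Therefore $\sigma>0$.
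\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Take $I=(0,n]$ and $N=[n^{1/20}]$, and let the lengths of the $A_a$ differ by at most one.
Put $T:=n/N$. The variables $V_{\bar A_a}$ with even index $a$ are independent, and so are
those with odd index. Each has $L^p$-norm at most $CT^{1+\delta/2}$, and mean
$d\sigma^2T+O(T^{0.96}+w)$. The inequalities of Doob and of Marcinkiewicz and Zygmund,
together with Lemma \ref{lem:blocks}, imply that
\begin{equation}\label{lln}
  \Big\|\max_{b\le N}\Big|\sum_{a\le b}Y_a-d\sigma^2Tb\Big|\Big\|_{p/2}
  \le C\big(N^{1/2}T^{1+\delta/2}+NT^{0.96}+n^{0.96}\big)\le Cn^{0.98}.
\end{equation}
Part (ii) of Proposition \ref{pr:main} also gives
\begin{equation}\label{lyap}
  \Big\|n^{-2}\sum_a\nu\big((\Delta^*_{A_a})^4\big)\Big\|_p\le CN^{-1}T^{\delta}
  \le Cn^{-0.04}.
\end{equation}
Since $p/2\ge500$, Markov's inequality and the Borel--Cantelli lemma show that the
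following hold for almost every $q$:
\begin{itemize}
\item $\mathcal D\to0$, and the variable in \eqref{lyap} tends to $0$;
\item the maximum in \eqref{lln} and the difference $V_I-\sum_aY_a$ are $O(n^{0.99})$.
\end{itemize}
This proves the assertion about $\mu_n(|S_n|^2)=V_I$.

Fix such a $q$. Under $\nu$ the vectors $\Delta_{A_a}$ are independent and centered. By
lattice symmetry, the covariance matrix of $\Delta_{A_a}$ is $Y_a/d$ times the identity.
Lyapunov's condition holds by \eqref{lyap}. The invariance principle for triangular arrays
therefore shows that $n^{-1/2}\sum_{a\le Nt}\Delta_{A_a}$ converges weakly under $\nu$ to
$\sigma B_t$, as a process. Moreover, \eqref{lyap} shows that
$n^{-1/2}\max_a\Delta^*_{A_a}\to0$ in $\nu$-probability. Both statements carry over to
$\mu_n$, because $\mathcal D\to0$. The remaining steps, which lie in the intervals $O_a$,
move the path by at most $Nw=o(\sqrt n)$. This proves \eqref{fclt}.
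\end{proof}

We turn to the proof of Proposition \ref{pr:main}. Call a positive function $F$ of the
charges \emph{$t$-regular} if changing one charge changes $\log F$ by at most $t$. We
regard the zero function as $t$-regular too. Sums and reciprocals of positive $t$-regular
functions are $t$-regular, and the product of an $s$-regular and a $t$-regular function
is $(s+t)$-regular. Put
\[
  \kappa:=2\beta M.
\]
For each path, $W_I$ is $\kappa$-regular, because when the cap holds a monomer takes part
in fewer than $M$ contacts. Hence $Z_I$ is $\kappa$-regular. For a set $\cC$ of pairs
$i<j$, viewed as a graph, write $H(\cC):=\sum_{(i,j)\in\cC}v(q_i,q_j)$.

\begin{lemma}\label{lem:rep}
Let $F$ be a $t$-regular function of finitely many charges, and let $\cC$ be a finite
graph with degrees at most $D$. If $t+2\beta D\le\bar v/3$, then
$\EE\big(F{\rm e}^{-\beta H(\cC)}\big)\le\EE F$.
\end{lemma}

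\begin{proof}
We may assume that $F>0$. For $0\le s\le\beta$, the function
$F_s:=F{\rm e}^{-sH(\cC)}$ is $(\bar v/3)$-regular. Tilt $\PP$ by $F_s$, and condition on
all charges except $q_i$ and $q_j$. The conditional law of $(q_i,q_j)$ has a density with
respect to its original law, and this density lies between ${\rm e}^{-2\bar v/3}$ and
${\rm e}^{2\bar v/3}$. Because $\bar v\le1$, the density differs from $1$ by at most
$\bar v$. Since $|v|\le1$, the conditional mean of $v(q_i,q_j)$ is at least
$\bar v-\bar v=0$. Consequently
$\frac{\rm d}{{\rm d}s}\EE F_s=-\sum_{(i,j)\in\cC}\EE(F_s\,v(q_i,q_j))\le0$.
\end{proof}

From now on $c_0:=1/(18p)$. Thus $3p\kappa\le\bar v/3$ and $\beta\le1/M$.

Fix an interval $I$. A set $\pi$ of $|\pi|$ \emph{cuts} divides $I$ into $|\pi|+1$
intervals, called \emph{blocks}; a cut at $c$ separates $c$ from $c+1$. Let $W_\pi$,
$Z_\pi$ and $\mu_\pi$ be the products of $W_J$, $Z_J$ and $\mu_J$ over the blocks $J$. A
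\emph{path functional} is a nonnegative function of $X_I$ that does not depend on the
charges. For a path functional $G$ put
\[
  \langle G\rangle_\pi:=\frac{\e(W_\pi G)}{Z_I}=\frac{Z_\pi}{Z_I}\,\mu_\pi(G).
\]
The denominator is always that of the uncut chain. In particular,
$\langle G\rangle_\emptyset=\mu_I(G)$.

\begin{lemma}\label{lem:cut}
Let $G$ be a path functional. Let $\cC$ be a graph on $I$ that may depend on the path but
not on the charges, and whose degrees are at most $M$ whenever $G>0$. Then
\begin{equation}\label{cut1}
  \big\|Z_I^{-1}\e\big(W_\pi{\rm e}^{-\beta H(\cC)}G\big)\big\|_p
  \le\|\langle G\rangle_\pi\|_p .
\end{equation}
In particular,
\begin{equation}\label{cut2}
  \|\langle G\rangle_\pi\|_p\le\|\langle G\rangle_{\pi'}\|_p
  \qquad\text{whenever }\pi\subset\pi'.
\end{equation}
\end{lemma}

\begin{proof}
Let $U$ be the random variable on the left of \eqref{cut1}. It is $3\kappa$-regular. So for
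each path, $F:=U^{p-1}W_\pi/Z_I$ is $(3p-1)\kappa$-regular. We apply Lemma \ref{lem:rep} path
by path, and then H\"older's inequality:
\[
  \EE U^p=\e\Big[G\,\EE\big(F{\rm e}^{-\beta H(\cC)}\big)\Big]\le\e[G\,\EE F]
  =\EE\big(U^{p-1}\langle G\rangle_\pi\big)\le\|U\|_p^{p-1}\|\langle G\rangle_\pi\|_p .
\]
This proves \eqref{cut1}. For \eqref{cut2}, let $\cC$ consist of the contacts that lie
within one block of $\pi$ and join two different blocks of $\pi'$. Then
$W_\pi=W_{\pi'}{\rm e}^{-\beta H(\cC)}\1_{\{W_\pi>0\}}$, and the indicator is a path
functional. Now use \eqref{cut1} for $\pi'$.
\end{proof}

Cutting makes the blocks independent, so we need two facts about independent sums. Put
$\alpha_0:=\frac d2(1-\frac1p)$, and note that $\alpha_0>\alpha$.

\begin{lemma}\label{lem:sums}
There is $C_1=C_1(d)$ such that the following hold for all $m\ge3$.
\begin{enumerate}
\item[{\rm(a)}] Let $f_1,\dots,f_m$ be probability mass functions on $\z^d$, and let $g$ be
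that of $S_{m^2}$. Then
\[
  \|f_1*\dots*f_m*g\|_{\ell^p}\le C_1m^{-\alpha_0}\cdot\frac1m\sum_{a=1}^m\|f_a\|_{\ell^p}.
\]
\item[{\rm(b)}] Let $J$ be the union of consecutive intervals $J_1,\dots,J_m$. Under any law
for which $X_{J_1},\dots,X_{J_m}$ are independent and symmetric, the mean of
$(\Delta_J^*)^4$ is at most $C_1m$ times the mean of $\sum_a(\Delta^*_{J_a})^4$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The inequality of Bobkov and Chistyakov \cite{BC} states that probability densities
$\varphi_1,\dots,\varphi_m$ on $\r^d$ satisfy
\[
  \|\varphi_1*\dots*\varphi_m\|_{L^p}^{-1/\alpha_0}
  \ge{\rm e}^{-1}\sum_a\|\varphi_a\|_{L^p}^{-1/\alpha_0}.
\]
Two applications of the inequality of arithmetic and geometric means give
\begin{equation}\label{epi}
  \|\varphi_1*\dots*\varphi_m\|_{L^p}\le({\rm e}/m)^{\alpha_0}\cdot
  \frac1m\sum_a\|\varphi_a\|_{L^p}.
\end{equation}
Take independent $\xi_a$ with laws $f_a$, and independent $U_a$ uniform on $[0,1)^d$. Let
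$\varphi_a$ be the density of $\xi_a+U_a$, so that $\|\varphi_a\|_{L^p}=\|f_a\|_{\ell^p}$.

The standard Gaussian upper bound for the simple walk reads
$g(x)\le C_2m^{-d}\exp(-|x|^2/(C_2m^2))$. Let $\Gamma$ be an independent centered Gaussian
vector with covariance $C_2m^2$ times the identity. If $y\in x+[0,1)^d$, then
$|y-\sum_aU_a|^2\le2|x|^2+2dm^2$. So the density of $\sum_aU_a+\Gamma$ at $y$ is at least
$cg(x)$. It follows that, for all such $x$ and $y$, $(f_1*\dots*f_m*g)(x)$ is at most $C$
times the density of $\sum_a(\xi_a+U_a)+\Gamma$ at $y$. Adding $\Gamma$ cannot increase the
$L^p$-norm of a density, so (a) follows from \eqref{epi}.

(b) We have $\Delta_J^*\le\max_b|\sum_{a\le b}\Delta_{J_a}|+\max_a\Delta^*_{J_a}$. Apply
Doob's inequality to the first term, and expand the fourth power of the sum.
\end{proof}

Fix an integer $m=m(d)\ge10$ so large that
\begin{equation}\label{m}
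  2C_1m^{-\alpha_0}\le(2m)^{-\alpha}\qquad\text{and}\qquad 2C_1m^2\le(m/2)^{2+\delta}.
\end{equation}
Define $K>1$ by $K^{m^2+m}=2$; then $K\le2^\delta$. The rest of the argument uses the norm
\begin{equation}\label{star}
  \|G\|_*:=\max_\pi K^{-|\pi|}\,\|\langle G\rangle_\pi\|_p ,
\end{equation}
where the maximum is over all sets of cuts of $I$. It is monotone and subadditive in $G$,
and $\|\mu_I(G)\|_p\le\|G\|_*$. It is finite, because $I$ is finite and $Z_I$ is at least
the probability $(2d)^{-|I|}$ of a straight path.

\begin{lemma}\label{lem:pin}
Let $J\subset I$ be an interval, and let $G$ be a path functional that does not depend on
$X_J$. Then for all $x\in\z^d$,
\[
  \|G\,\1_{\{\Delta_J=x\}}\|_*\le C|J|^{-\alpha}\|G\|_*.
\]
\end{lemma}

\begin{proof}
Say that $\pi$ \emph{isolates} an interval $J'\subset J$ if $J'$ is a union of blocks of
$\pi$. In that case let $f_{\pi,J'}$ be the law of $\Delta_{J'}$ under $\mu_\pi$. Since
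$X_{J'}$ is independent of the other steps under $\mu_\pi$, we have
$\langle G\1_{\{\Delta_{J'}=y\}}\rangle_\pi=\langle G\rangle_\pi f_{\pi,J'}(y)$. Therefore
\[
  \Psi(\pi,J'):=\big\|\langle G\rangle_\pi\,\|f_{\pi,J'}\|_{\ell^p}\big\|_p
  =\Big(\sum_y\big\|\langle G\1_{\{\Delta_{J'}=y\}}\rangle_\pi\big\|_p^p\Big)^{1/p}.
\]
By \eqref{cut2}, $\Psi(\pi,J')$ does not decrease when cuts are added to $\pi$.

For real $T\ge1$, let $\psi(T)$ be the maximum of $K^{-|\pi|}\Psi(\pi,J')$ over the
intervals $J'\subset J$ with $|J'|\ge T$ and the sets $\pi$ that isolate $J'$. (An empty
maximum is $0$.) Clearly $\psi(T)\le\|G\|_*$.

Suppose that $T\ge4m^2$, and take such a pair $(\pi,J')$. Divide $J'$ into $m^2$ singletons
and $m$ intervals $J_1,\dots,J_m$, each of length at least $T/(2m)$. Let $\pi'$ be $\pi$
together with the cuts that do this; at most $m^2+m$ cuts are new. Under $\mu_{\pi'}$ these
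parts are independent, and each singleton carries a simple random walk step. Lemma
\ref{lem:sums}(a) gives
\[
  \Psi(\pi,J')\le\Psi(\pi',J')\le C_1m^{-\alpha_0}\cdot\frac1m\sum_a\Psi(\pi',J_a)
  \le C_1m^{-\alpha_0}K^{|\pi'|}\,\psi\Big(\frac T{2m}\Big).
\]
Since $K^{|\pi'|-|\pi|}\le2$, \eqref{m} yields $\psi(T)\le(2m)^{-\alpha}\psi(T/(2m))$. By
iteration, $\psi(T)\le(4m^2)^\alpha T^{-\alpha}\|G\|_*$ for all $T\ge1$.

Finally, any $\pi$ can be made to isolate $J$ by adding at most two cuts. One more use of
\eqref{cut2} gives $\|G\1_{\{\Delta_J=x\}}\|_*\le K^2\psi(|J|)$.
\end{proof}

So far we have no bound on $\|1\|_*$, that is, on the cost $Z_\pi/Z_I$ of making cuts. The
next lemma provides one. We shall use the following observation twice. Suppose that the cap
holds on each of two adjacent intervals but not on their union. Then some site is visited
$a\ge1$ times in the first and $b\ge1$ times in the second, with $a+b>M$. Since
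$ab\ge a+b-1$,
\begin{equation}\label{obs}
  \text{there are at least $M$ contacts between the two intervals.}
\end{equation}

\begin{lemma}\label{lem:one}
If $M_0$ is large enough, then $\|1\|_*=1$.
\end{lemma}

\begin{proof}
Let $\rho:=\|1\|_*$, so that $1\le\rho<\infty$. Take a nonempty $\pi$ and a cut $c\in\pi$.
Put $\pi_0:=\pi\setminus\{c\}$, and let $\cN$ be the number of contacts $(i,j)$ in $I$ with
$i\le c<j$. We claim that
\[
  W_{\pi_0}\ge W_\pi\,(1-\cN/M).
\]
This is trivial if $W_\pi=0$. It follows from \eqref{obs} if $W_{\pi_0}=0<W_\pi$. In the
remaining case, $W_{\pi_0}/W_\pi\ge{\rm e}^{-\beta\cN}\ge1-\cN/M$.

Thus $\langle1\rangle_\pi\le\langle1\rangle_{\pi_0}+M^{-1}\langle\cN\rangle_\pi$. A contact
$(i,j)$ is the event $\{\Delta_{(i,j]}=0\}$. Because $\alpha>2$, Lemma \ref{lem:pin} gives
\[
  \|\cN\|_*\le C\rho\sum_{i\le c<j}(j-i)^{-\alpha}\le C\rho .
\]
Therefore
\[
  K^{-|\pi|}\|\langle1\rangle_\pi\|_p\le\big(K^{-1}+C/M\big)\rho<\rho
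\]
if $M_0$ is large. So the maximum in \eqref{star} is attained at $\pi=\emptyset$, where the
value is $1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:main}]
Part (i) follows from Lemmas \ref{lem:pin} and \ref{lem:one}.

For (ii) we show by induction on $|J|$ that $\|(\Delta_J^*)^4\|_*\le m^4|J|^{2+\delta}$. If
$|J|<m$, this follows from Lemma \ref{lem:one}. Otherwise divide $J$ into $m$ intervals
$J_a$, each of length at most $2|J|/m$. Any $\pi$ can be made to isolate all of them by
adding at most $m+1$ cuts. By \eqref{cut2}, Lemma \ref{lem:sums}(b) and \eqref{m},
\[
  \|(\Delta_J^*)^4\|_*\le K^{m+1}C_1m\sum_a\|(\Delta_{J_a}^*)^4\|_*
  \le2C_1m^2\cdot m^4(2|J|/m)^{2+\delta}\le m^4|J|^{2+\delta}.
\]

We prove (iii) in three steps. We may assume that $w$ is large. Write $O=(a,a+w]$, and put
\[
  k:=\lceil\log_2w\rceil,\qquad L:=[w/(2k)],\qquad c_l:=a+(2l-1)L,\qquad
  \Omega_l:=(c_l-L,c_l+L]
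\]
for $1\le l\le k$. The windows $\Omega_l$ are disjoint subsets of $O$. Let
$\pi:=\{c_1,\dots,c_k\}$.

\medskip\noindent
\emph{Step 1: one chain.} Let $I'$ be any interval containing $O$. In this step $W_\pi$ and
$\|\cdot\|_*$ refer to $I'$. Let $\cC_l$ be the set of contacts $(i,j)$ in $\Omega_l$ with
$i\le c_l<j$, and let $\cN_l$ be their number. Define
\[
  h_l:={\rm e}^{-\beta H(\cC_l)}\1\{\text{the cap holds on }\Omega_l\},\qquad
  \widetilde W_{I'}:=W_\pi\prod_{l=1}^kh_l .
\]
The factor $h_l$ depends on the path only through $X_{\Omega_l}$. By \eqref{cut1}, for every
path functional $G$ and every $\Lambda\subset\{1,\dots,k\}$,
\begin{equation}\label{hG}
  \Big\|Z_{I'}^{-1}\e\Big(W_\pi G\prod_{l\in\Lambda}h_l\Big)\Big\|_p\le K^k\|G\|_* .
\end{equation}

Call a contact $(i,j)$ in $I'$ \emph{long} if $j-i>L$ and $i\le c_l<j$ for some $l$. Suppose
that there is no long contact. If a site is visited on both sides of $c_l$, then all its
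visits lie in $\Omega_l$. Hence $W_{I'}=\widetilde W_{I'}$ in this case. By Lemmas
\ref{lem:pin} and \ref{lem:one}, the number of long contacts has $\|\cdot\|_*$-norm at most
$CkL^{2-\alpha}$. Put
\[
  r_{I'}:=Z_{I'}^{-1}\e|W_{I'}-\widetilde W_{I'}|.
\]
We bound $|W_{I'}-\widetilde W_{I'}|$ by $W_{I'}+\widetilde W_{I'}$ times the number of long
contacts, and use \eqref{hG}. Since $K^k\le2w^\delta$ and $2-\alpha\le-\frac12+\delta$, we
obtain
\begin{equation}\label{r}
  \|r_{I'}\|_p\le CK^kkL^{2-\alpha}\le Cw^{-2/5}.
\end{equation}

Next, on $\{W_\pi>0\}$ we have $|h_l-1|\le M^{-1}\cN_l(1+h_l)$. This follows from \eqref{obs}
if $h_l=0$, and otherwise from $|{\rm e}^y-1|\le|y|(1+{\rm e}^y)$ and $\beta\le1/M$. The
windows are disjoint, so repeated use of Lemma \ref{lem:pin} gives
$\|\prod_{l\in\Lambda}\cN_l\|_*\le C^{|\Lambda|}$. Define
\[
  s_{I'}(\Lambda):=Z_{I'}^{-1}\e\Big(W_\pi\prod_{l\in\Lambda}|h_l-1|
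  \prod_{l\notin\Lambda}(1+h_l)\Big).
\]
Expanding $\prod_{l\le k}(1+h_l)$ into $2^k$ terms and using \eqref{hG}, we find that
\begin{equation}\label{s}
  \|s_{I'}(\Lambda)\|_p\le(2K)^k(C/M)^{|\Lambda|}.
\end{equation}

\medskip\noindent
\emph{Step 2: two chains.} Consider independent walks indexed by intervals $I'$ and $I''$ that
contain $O$. They use the same charges, and they do not interact with each other. Mark the
quantities of the two walks with one and two primes. We have
\[
  |h_l'h_l''-1|\le|h_l'-1|(1+h_l'')+(1+h_l')|h_l''-1|.
\]
Consequently
\begin{equation}\label{two}
  \e\Big(\big|W'_{I'}W''_{I''}-\widetilde W'_{I'}\widetilde W''_{I''}\big|
  +W_\pi'W_\pi''\prod_l|h_l'h_l''-1|\Big)\le Z_{I'}Z_{I''}\,\eta(I',I''),
\end{equation}
where
\[
  \eta(I',I''):=r_{I'}+r_{I''}+r_{I'}r_{I''}+\sum_\Lambda s_{I'}(\Lambda)\,s_{I''}(\Lambda^c).
\]
By \eqref{s}, the last sum has $L^{p/2}$-norm at most $(8K^2C/M)^k$. If $M_0$ is large, this
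is at most $2^{-k}\le1/w$. Together with \eqref{r}, this shows that
\begin{equation}\label{eta}
  \|\eta(I',I'')\|_{p/2}\le Cw^{-2/5}.
\end{equation}

\medskip\noindent
\emph{Step 3: exchange.} Put $I^-:=A\cup O$ and $I^+:=O\cup A'$. Take a sequence of steps
$X_I$ and an independent sequence of steps indexed by $O$, and cut both at $c_1,\dots,c_k$.
For $\varepsilon\in\{+,-\}^k$ we reconnect the pieces. At $c_l$, the two pieces that end there
are joined to the two pieces that start there, in the original way if $\varepsilon_l=+$ and
crosswise if $\varepsilon_l=-$. This produces two independent simple random walks. They are
indexed by $I$ and $O$ if ${\rm sgn}\,\varepsilon:=\prod_l\varepsilon_l$ is positive, and by
$I^-$ and $I^+$ if it is negative.

Let $\cW_\varepsilon$ be the product of the weights $W$ of these two walks, and let
$\widetilde\cW_\varepsilon$ be the product of their weights $\widetilde W$. Then
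\[
  \widetilde\cW_\varepsilon=\cW\prod_l\mathcal H_l^{\varepsilon_l}.
\]
Here $\cW$ is the product of the weights of all the pieces, which does not depend on
$\varepsilon$. The factor $\mathcal H_l^{\varepsilon_l}$ is the product of the two factors
$h_l$, and it depends on $\varepsilon$ only through $\varepsilon_l$. Hence
\begin{equation}\label{sum}
  \Big|\sum_\varepsilon({\rm sgn}\,\varepsilon)\,\widetilde\cW_\varepsilon\Big|
  =\cW\prod_l|\mathcal H_l^+-\mathcal H_l^-|
  \le\sum_\varepsilon\cW\prod_l|\mathcal H_l^{\varepsilon_l}-1|.
\end{equation}

Fix the charges. Let $\mu$ and $\nu$ be the two laws that are compared in (iii), and put
$z:=Z_IZ_O$ and $z':=Z_{I^-}Z_{I^+}$. Let $\Phi$ be a function of $(X_A,X_{A'})$ with
$|\Phi|\le1$. Then $\e(\Phi\cW_\varepsilon)$ equals $z\mu(\Phi)$ for the $2^{k-1}$ vectors
$\varepsilon$ of positive sign, and it equals $z'\nu(\Phi)$ for the others. By \eqref{sum} and
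\eqref{two},
\[
  |z\mu(\Phi)-z'\nu(\Phi)|
  =2^{1-k}\Big|\sum_\varepsilon({\rm sgn}\,\varepsilon)\,\e(\Phi\cW_\varepsilon)\Big|
  \le\max(z,z')\,\big(\eta(I,O)+\eta(I^-,I^+)\big).
\]
The choice $\Phi=1$ gives the same bound for $|z-z'|$. It follows that the distance between
$\mu$ and $\nu$ is at most $2\eta(I,O)+2\eta(I^-,I^+)$. Now (iii) follows from \eqref{eta}.
\end{proof}

\section{Proof of Theorem \ref{T2}}

We compare the uncapped measure with a capped one. Take $M=M_n:=\lceil A\log n\rceil$, where
the constant $A=A(d)$ is chosen below. If $c_1$ is small and $n$ is large, then $(M_n,\beta_n)$
satisfies the hypotheses of Theorem \ref{T1}. The symbols $W$, $Z$ and $\mu$ keep their meaning
from Section 2, for these parameters, and $Z_n^\infty:=\e\,{\rm e}^{-\beta H_n}$.

The estimates of Section 2 are uniform in $(M,\beta)$. For fixed $j$ we have $u_j\to j$ as
$n\to\infty$, because $\beta_n\to0$ and $M_n\to\infty$. By Lemma \ref{lem:sigma}, the constant
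$\sigma^2$ associated with $(M_n,\beta_n)$ therefore tends to $1/d$. So the proof of Theorem
\ref{T1} gives \eqref{fclt} for the capped measures, with $\sigma^2=1/d$.

The capped measure is the uncapped one conditioned on an event of probability
$Z_n/Z_n^\infty$. By the Borel--Cantelli lemma, it is enough to prove that
\begin{equation}\label{goal}
  \EE\Big(\frac{Z_n^\infty-Z_n}{Z_n}\Big)\le Cn^{-4}\qquad\text{for all large }n.
\end{equation}

For an interval $J\subset(0,n]$, let $E_J$ be the event that some site is visited at least $M$
times during $J$. Choose $L_0=L_0(d)$ so that $C\sum_{t\ge L_0}t^{-\alpha}\le\frac12$, where
$C$ is the constant of Lemma \ref{lem:pin}. Put $j:=[(M-1)/L_0]$. On $E_J$ there are times
$t_0<\dots<t_j$ in $J$, with gaps at least $L_0$, such that $\Delta_{(t_{a-1},t_a]}=0$ for all
$1\le a\le j$. Apply Lemma \ref{lem:pin} $j$ times, then Lemma \ref{lem:one}, and sum over the
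times. This gives
\begin{equation}\label{tail}
  \|\mu_J(E_J)\|_2\le|J|\,2^{-[(M-1)/L_0]}.
\end{equation}
We choose $A$ so that the right side is at most $n^{-5}$ for large $n$.

Given a path, define a set of cuts $\pi(S)$ of $(0,n]$ greedily from the left, making each
block as long as the cap allows. Thus $\pi(S)=\emptyset$ exactly when the cap holds on $(0,n]$.
Also, $E_J$ occurs for every block $J$ except possibly the last. We claim that for each path,
with $\pi=\pi(S)$,
\begin{equation}\label{claim}
  \EE\big({\rm e}^{-\beta H_n}/Z_n\big)\le\EE\big(W_\pi/Z_n\big).
\end{equation}

To prove this we may assume that $\beta>0$. Put $\theta:=\bar v/12$, and decrease $c_1$ so that
$\kappa\le\theta\bar v/24$. For a site $x$, let $\ell$ be the number of its visits and $Q$ the
sum of the charges placed on it. Let $H_x$ be its contribution to $H_n$, and let $H_x^\pi$ be
the part of $H_x$ that comes from pairs within one block. Then
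\[
  2H_x\ge Q^2-\ell\qquad\text{and}\qquad |H_x^\pi|\le M\ell/2 .
\]

Call $x$ \emph{heavy} if $\ell>\theta/\beta$. By Hoeffding's inequality,
$\PP\{Q^2<\bar v\ell^2/4\}\le{\rm e}^{-\bar v\ell/8}$. So for a heavy site,
\[
  \EE\,{\rm e}^{-\beta H_x}\le{\rm e}^{\beta\ell/2}
  \big({\rm e}^{-\beta\bar v\ell^2/8}+{\rm e}^{-\bar v\ell/8}\big)
  \le2\,{\rm e}^{\kappa\ell/4-\theta\bar v\ell/8}.
\]
Fix all charges except the $\ell$ charges at $x$, and tilt the law of these by $1/Z_n$. The
tilted law has density at most ${\rm e}^{\kappa\ell}$. Under it, the mean of
${\rm e}^{-\beta H_x}$ is therefore at most
\[
  2\,{\rm e}^{5\kappa\ell/4-\theta\bar v\ell/8}
  \le2\,{\rm e}^{-\theta\bar v\ell/16}\,{\rm e}^{-\kappa\ell/4}
  \le{\rm e}^{-\kappa\ell/4}\le{\rm e}^{-\beta H_x^\pi}.
\]
The middle inequality holds for large $n$, since $\ell>\theta/\beta_n\to\infty$. The last one
holds for all values of the charges. The energies of the other sites do not involve the charges
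at $x$. Hence replacing $H_x$ by $H_x^\pi$ at the heavy sites, one site at a time, can only
increase the left side of \eqref{claim}.

After these replacements the left side equals $\EE(F{\rm e}^{-\beta H(\cC)})$. Here
$F:=W_\pi/Z_n$ is $2\kappa$-regular, and $\cC$ consists of the contacts between different blocks
at sites that are not heavy. The degrees of $\cC$ are at most $\theta/\beta$, and
$2\kappa+2\theta\le\bar v/3$. So \eqref{claim} follows from Lemma \ref{lem:rep}.

Now sum \eqref{claim} over the paths that violate the cap. In the products below, $J$ runs over
the first $|\pi|$ blocks of $\pi$. We obtain
\[
  \EE\Big(\frac{Z_n^\infty-Z_n}{Z_n}\Big)
  \le\sum_{\pi\ne\emptyset}\EE\Big(\frac{Z_\pi}{Z_n}\prod_J\mu_J(E_J)\Big)
  \le\sum_{\pi\ne\emptyset}\Big\|\frac{Z_\pi}{Z_n}\Big\|_2\prod_J\|\mu_J(E_J)\|_2 ,
\]
by the Cauchy--Schwarz inequality and the independence of the charges in different blocks.
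Lemma \ref{lem:one} gives $\|Z_\pi/Z_n\|_2\le K^{|\pi|}$, and there are at most $n^k$ sets of
$k$ cuts. By \eqref{tail}, the last sum is at most $\sum_{k\ge1}(Kn^{-4})^k$. This proves
\eqref{goal}, and with it Theorem \ref{T2}. \hfill$\Box$

\end{document}
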